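# Exact counting statistics of the generalized Hong-Ou-Mandel effect with interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the generalized Hong-Ou-Mandel (HOM) problem for any number $N$ of contact-interacting bosons that collide on a $\delta$-barrier in a harmonic trap, in the limit of large initial displacement. The limit is proved from the Schrödinger equation, uniformly in the barrier height and in the strength and sign of the interaction. The barrier becomes a beam splitter with feedback: each atom acquires a phase proportional to the imbalance of the atoms that left before it. For two condensates we derive three large-$N$ laws in terms of the two-body collision phase $\alpha$. The odd-even oscillations fade at $\alpha\sim N^{-3/2}$, and their envelope deforms at $\alpha\sim N^{-1}$. At fixed $\alpha$, macroscopic bunching occurs if and only if $e^{i\alpha}$ is a root of unity of odd order.

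## I. Introduction

Two identical bosons that enter a balanced beam splitter from opposite sides leave it together [1]. For larger twin Fock states this HOM effect forbids all odd output numbers, and the even ones follow an arcsine envelope [2,3]. The effect has been observed with pairs of atoms [4] and with more than ten atoms [5].

Atoms interact, and repulsion turns bunching into antibunching [6]. Gertjerenken and Kevrekidis [7] simulated $N=2,3,4$ trapped bosons colliding on a $\delta$-barrier and found that attraction does the same. They conjectured that fermionization is also the cause for $N>2$. They left open how the odd-even oscillations give way, as $N$ grows, to mean-field behavior such as that of Ref. [8].

The closest analytical result is due to Njoya Mforifoum, Buchleitner and Dufour [9]. They obtained the bunching probability of two interacting particles on a lattice from plane-wave amplitudes, neglecting bound-state formation, and applied the same framework to two composite particles. Interacting many-atom interference has been studied in double wells [10], where the atoms do not propagate. With a barrier, already the two-body problem is diffractive, and the Bethe ansatz solves only special sectors [11].

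Here we treat every $N$ in the set-up of Ref. [7]. The idea is to follow the atoms in their order of arrival. Ray constructions of this kind go back to McGuire [12], and Rylands and Andrei [13] ordered particles by their distance from an impurity to solve the Kane-Fisher model of linearly dispersing fermions. We prove that such a construction gives the limiting dynamics of the trapped, non-integrable Bose gas, and we then extract its counting statistics.

Section II introduces the model and derives the interacting beam splitter. Section III treats few atoms and then large $N$. Section IV summarizes the results and their limitations.

## II. Model system

In oscillator units, the Lieb-Liniger Hamiltonian [14] with trap and barrier is

$$
H=\sum_{j=1}^N\Big[-\tfrac12\partial_{x_j}^2+\tfrac12x_j^2+v\,\delta(x_j)\Big]+g\sum_{i<j}\delta(x_i-x_j). \tag{1}
$$

Wave functions are symmetric and continuous, and they obey

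$$
\partial_j\psi\big|_{x_j=0^-}^{x_j=0^+}=2v\psi,\qquad (\partial_j-\partial_i)\psi\big|_{x_j=x_i+0}=g\psi . \tag{2}
$$

At $t=-\pi/2$, clouds of $n$ and $m=N-n$ atoms are released from $x=k$ and $x=-k$. They reach the barrier at $t=0$ with speed $k$. At $t=\pi/2$ one counts $n_f$ atoms on the right and $m_f$ on the left.

We allow the coupling to have another value $g_0$ until shortly before the collision, at $t=-\Delta$. Here $\Delta\to0$ and $k\Delta\to\infty$ as $k\to\infty$. The protocol of Ref. [7] is $g_0=g$.

Each atom is described by its side $\sigma_j=\pm1$ and by a comoving coordinate $\xi_j$ that increases in the direction of motion. An *envelope* $F_\sigma(\xi)$ is a symmetric function of the pairs $(\sigma_j,\xi_j)$. It is determined by its values on $W=\{\xi_1>\dots>\xi_N\}$, where atom $j$ is the $j$th to arrive, and $\|F\|^2=\sum_\sigma\int_W|F_\sigma|^2$. For $t\ne0$ it represents the state

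$$
(\mathcal J_tF)(x)=\frac{e^{i\Theta}}{\sqrt{N!}}\,F_{\operatorname{sgn}x}(\xi),\qquad
\Theta=k\cos t\sum_ju_j-\frac{Nk^2}{4}\sin2t , \tag{3}
$$

with $u_j=\operatorname{sgn}(t)|x_j|$ and $\xi_j=u_j-k\sin t$. The map $\mathcal J_t$ is a contraction. It is isometric on envelopes supported in $|\xi_j|<k|\sin t|$.

Two separated clouds evolve with $V_g(t)=e^{-ih_gt}$, where

$$
h_g=h_0+g\sum_{i<j}\delta_{\sigma_i\sigma_j}\delta(\xi_i-\xi_j),\qquad h_0=\tfrac12\sum_j(-\partial_{\xi_j}^2+\xi_j^2).
$$

Away from the $\delta$-functions, direct differentiation gives, for any choice of signs in $u_j=\pm|x_j|$,

$$
(i\partial_t-H)\,e^{i\Theta}G(\xi,t)=e^{i\Theta}(i\partial_t-h_0)G . \tag{4}
$$

### A. Quantum beam splitter with interactions

By Eq. (2), an atom of momentum $p$ goes from side $\sigma$ to side $\tau$ with amplitude $B_{\tau\sigma}(p)$. Two atoms that meet head-on with speeds $p,p'$ acquire the factor $S(p+p')$. Explicitly,

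$$
B_{\tau\sigma}(p)=\frac{p\,\delta_{\tau,-\sigma}-iv\,\delta_{\tau\sigma}}{p+iv},\qquad S(K)=\frac{K-ig}{K+ig}.
$$

We write $B=B(k)$, $T=1-R=k^2/(k^2+v^2)$ and

$$
q=S(2k)=e^{-i\alpha},\qquad \alpha=2\arctan\frac{g}{2k}.
$$

An incoming atom meets every earlier atom that left on its side. With $D_j=\tau_1+\dots+\tau_j$ and $D_0=0$, we therefore define on $W$

$$
C_{\tau\sigma}=q^{\#\{i<j:\ \tau_i=\sigma_j\}}\prod_jB_{\tau_j\sigma_j}
=e^{-i\alpha N(N-1)/4}\prod_jB_{\tau_j\sigma_j}\,e^{-i\alpha\sigma_jD_{j-1}/2}. \tag{5}
$$

This matrix is unitary, since it applies $B$ to the atoms in turn with diagonal phases in between. It is a linear beam splitter whose input phase is shifted by $\alpha$ times the running output imbalance. A similar feedback appears in the semiclassical Fourier transform [15].

**Main result.** *Let $\mathcal U$ be the exact propagator from $t=-\pi/2$ to $\pi/2$. For every $N$,*

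$$
\lim_{k\to\infty}\ \sup_{g_0,g,v\in\mathbb R}\big\|\mathcal U\mathcal J_{-\pi/2}F-\mathcal J_{\pi/2}V_g(\tfrac\pi2)\,C\,V_{g_0}(\tfrac\pi2)F\big\|=0, \tag{6}
$$

*uniformly for $F$ in any compact set of envelopes. Hence, with the same uniformity,*

$$
p_{|n_f,m_f\rangle}=\sum_{\tau:\ D_N=n_f-m_f}\big\|\big(CV_{g_0}(\tfrac\pi2)F\big)_\tau\big\|^2+o(1). \tag{7}
$$

Since $g$ and $v$ may grow with $k$, all collision phases and splitting ratios are covered.

Sets of normalized envelopes with bounded $\langle h_0\rangle$ have compact closure. The interacting ground states for all $g\ge-g_*$, with $g_*$ fixed, form such a set. Indeed, their energies lie below the hard-core value, and an attractive term is controlled by the one-dimensional inequality

$$
\sup|f|^2\le\|f\|\,\|f'\| . \tag{8}
$$

### B. Derivation

We repeatedly use Duhamel's estimate. A trial state in the domain of $H$ deviates from the exact solution by at most its initial error plus $\int\|(i\partial_t-H)\psi\|\,dt$. Let $\mathcal D$ be the dense set of smooth envelopes with compact support inside $W$.

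**Step 1: flight.** We prove three statements for $F$ in a compact set, uniformly in $g$ and $v$.

- (a) $V_g(t)F\to F$ as $t\to0$.
- (b) The states $V_g(t)F$ with $g\in\mathbb R$ and $|t|\le\pi/2$ lie in a compact set.
- (c) If $[t_1,t_2]$ lies in $[-\pi/2,-\Delta]$ or $[\Delta,\pi/2]$, then $e^{-iH(t_2-t_1)}\mathcal J_{t_1}F-\mathcal J_{t_2}V_g(t_2-t_1)F\to0$ as $k\to\infty$.

All operators involved are contractions, so it suffices to treat a single $F$, which we may alter by an arbitrarily small $\varepsilon$. For $F\in\mathcal D$ we have $h_gF=h_0F$. Thus $\|V_g(t)F-F\|\le|t|\,\|h_0F\|$, which gives (a).

For (b) and (c), first let $|g|$ be large. Fix the size of each cloud and order its coordinates increasingly. On this region, approximate $F$ by a finite combination $f$ of Hermite functions that is antisymmetric within each cloud. Following Gaudin [16], put

$$
F_g(t)=\prod_{\substack{i<j\\ \text{same cloud}}}\Big(1+\frac{\partial_j-\partial_i}{g}\Big)e^{-ih_0t}f
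$$

and extend it symmetrically. Applying $1-(\partial_{j+1}-\partial_j)/g$ to the right-hand side gives a function antisymmetric in $\xi_j,\xi_{j+1}$. Hence $F_g$ obeys the contact condition exactly. Both $F_g-e^{-ih_0t}f$ and $(i\partial_t-h_g)F_g$ are $O(1/|g|)$ on the ordered region, so they are smaller than $\varepsilon$ for $|g|\ge g_\varepsilon$.

For $|g|<g_\varepsilon$, approximate $F$ by $f\in\mathcal D$ and put $F_g(t)=V_g(t)f$. Energy conservation and Eq. (8) then bound $\langle h_0\rangle$.

In both cases $F_g(t)$ lies within $O(\varepsilon)$ of $V_g(t)F$, and its $\langle h_0\rangle$ is bounded independently of $g$ and $t$. This proves (b).

Now multiply $F_g$ by $\prod_j\chi(\xi_j/L)$, where $L=k\sin\Delta$ and $\chi$ is smooth, supported in $(-1,1)$ and equal to 1 near 0. By the bound on $\langle h_0\rangle$, this changes the state and its residual by $O(1/L)$. The contact conditions are preserved. The image under $\mathcal J_t$ vanishes near the barrier, so it lies in the domain of $H$. Equation (4) and Duhamel's estimate give (c), because $L\to\infty$.

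**Step 2: collision.** For $F\in\mathcal D$ and large $k$ we show

$$
\|e^{-2i\Delta H}\mathcal J_{-\Delta}F-\mathcal J_\Delta CF\|\le c_F\,(\Delta+1/k), \tag{9}
$$

with $c_F$ independent of $g$ and $v$.

For $u\in W$, collect the scattering events that have already taken place:

$$
A_{\tau\sigma}(u;p)=\prod_{u_j<0}\delta_{\tau_j\sigma_j}\prod_{u_j>0}B_{\tau_j\sigma_j}(p_j)\prod_{\substack{i<j,\ \tau_i=\sigma_j\\ u_i+u_j>0}}S(p_i+p_j).
$$

The denominators are cleared by

$$
Z(p)=\prod_j\frac{p_j+iv}{k+iv}\prod_{i<j}\frac{p_i+p_j+ig}{2k+ig}.
$$

Since $ZA$ is a polynomial in $p$, we can define

$$
\Phi_\tau(u,t)=\sum_\sigma (ZA_{\tau\sigma})(u;p)\big[e^{i\Theta}F_\sigma(\xi)\big],
$$

where $p_j=-i\partial/\partial u_j$ acts on the bracket only. Differential operators do not enlarge supports, so $\Phi$ vanishes near $u_i=u_j$. Extend $\Phi$ symmetrically in the pairs $(\tau_j,u_j)$ and take the trial state

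$$
\psi(x,t)=\frac1{\sqrt{N!}}\sum_{u_j=\pm|x_j|}\Phi_{\operatorname{sgn}x}(u,t).
$$

It is symmetric, compactly supported, and smooth up to the boundary of each cell cut out by the planes $x_j=0$ and $x_i=\pm x_j$. We check Eq. (2) at generic points of these planes.

*Barrier.* Let one atom be on side $\tau$ at a small distance $y$ from the barrier. Pair the terms with $u_j=\mp y$, where $j$ is its place in the ordering. For $l>j$ we have $u_j+u_l<0$, so no factor $S$ depends on $\tau$. The pair therefore has the form

$$
[(p_j+iv)G_\tau](-y)+[p_jG_{-\tau}-ivG_\tau](y)
$$

with smooth $G_\pm$. At $y=0$ it equals $p_j(G_++G_-)$ on both sides. Its $y$-derivatives, summed over $\tau$, give $2v$ times this value, as required.

*Contact.* Let two atoms be at nearly equal distances $y<y'$. Terms in which their two $u$-coordinates have the same sign vanish. The others come in pairs $(u_i,u_j)=(y,-y')$ and $(y',-y)$, with $i<j$ and $\sigma_j=\tau_j$. If the atoms are on opposite sides, no factor of $A$ jumps and each term is smooth. If they are on the same side, the pair is

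$$
[(K+ig)G](y,-y')+[(K-ig)G](y',-y),\qquad K=p_i+p_j,
$$

with smooth $G$. At $y=y'$ it equals $2KG$, and applying $\partial_{y'}-\partial_y$ gives $2gKG$, as required.

By Green's formula, $\psi$ lies in the domain of $H$, and the residual can be computed cell by cell from Eq. (4). Moving $e^{i\Theta}$ to the left replaces $p_j$ by $k\cos t-i\partial_{\xi_j}$. Every factor of $ZA$ is affine in $p$, with modulus at most 1 at $p=(k,\dots,k)$ and slopes at most $1/k$. For $|t|\le\Delta$, each term is thus $e^{i\Theta}G$ with

$$
G=A(u;k)F+O(\Delta^2+1/k),\qquad (i\partial_t-h_0)G=O(1),
$$

where the constants depend only on $F$. Once $k\sin\Delta$ exceeds the support radius of $F$, all $u_j$ are negative at $t=-\Delta$ and positive at $t=\Delta$. There $A(u;k)$ equals the identity and $C$, respectively. Duhamel's estimate gives Eq. (9).

**Step 3: assembly.** By density, the left side of Eq. (9) tends to zero uniformly on compact sets of envelopes. We apply (c), then Eq. (9), then (c) again. The intermediate envelopes stay in compact sets, by (b) and because $C$ ranges over a subset of the compact group $U(2^N)$. Statement (a) replaces the flight times $\pi/2-\Delta$ by $\pi/2$, which proves Eq. (6).

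Equation (7) follows because $V_g$ conserves the number of atoms on each side and $\mathcal J_{\pi/2}$ becomes isometric. ∎

## III. Analytical results

From here on, probabilities denote the limit (7), and $F$ is the envelope at the collision. For clouds in the states $\varphi_\pm$,

$$
F_\sigma=\sqrt{n!\,m!}\;\varphi_+(\xi_j:\sigma_j=+)\,\varphi_-(\xi_j:\sigma_j=-).
$$

### A. Monomers, dimers and fermionization

*Two monomers.* Equation (5) gives

$$
p_{|1,1\rangle}=R^2+T^2-2RT\cos\alpha\;|\langle\varphi_+|\varphi_-\rangle|^2 . \tag{10}
$$

For identical packets this is the continuum form of the formula of Ref. [9]. An extra displacement $s$ of one atom makes the overlap factor $e^{-s^2/2}$.

Equation (10) can be compared with Ref. [7], where balanced splitting at $k=10$ occurs for an on-site barrier height of 200. This implies a lattice spacing of about $0.05$, so the lattice interaction $|U/J|=2$ used there corresponds to $|g|\approx2k$. Equation (10) then gives $1/2$ for every shift. The reported values are $0.51$ and $0.55$, nearly independent of the shift.

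*Sign of the interaction.* Up to a common phase, complex conjugation of $C$ reverses $\alpha$ and the sign of each reflection amplitude. The parity of the number of reflections is fixed by $n$ and $n_f$. For real envelopes, all probabilities are therefore even in $\alpha$. **For ground-state clouds of any size, the sign of $g$ enters only through the shape of the clouds.**

For a balanced barrier, $v=k$, we also have

$$
B_{-\tau,\sigma}=B_{\tau,-\sigma}=i\tau\sigma B_{\tau\sigma}. \tag{11}
$$

Reversing all $\tau_j$ is then equivalent to reversing $\alpha$, so real envelopes give $p_{|n_f,m_f\rangle}=p_{|m_f,n_f\rangle}$.

*Two dimers.* Let $v=k$, and let $\varphi_{ij}=\varphi(\xi_i,\xi_j)$ be the real dimer state. On $W$ put $f_1=2\varphi_{12}\varphi_{34}$, $f_2=2\varphi_{13}\varphi_{24}$ and $f_3=2\varphi_{14}\varphi_{23}$, so that $\sum_l\|f_l\|^2=1/2$. Up to phases, the four amplitudes for $|3,1\rangle$ are $\frac12\sin\alpha$ times

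$$
f_3-f_1,\qquad f_2,\qquad f_1+f_3,\qquad 2f_1\cos\alpha+f_2 .
$$

Together with the single amplitude for $|4,0\rangle$, they give

$$
\begin{aligned}
p_{|4,0\rangle}&=\tfrac14\|f_1\cos2\alpha+f_2\cos\alpha+f_3\|^2,\\
p_{|3,1\rangle}&=\tfrac14\sin^2\!\alpha\,\big[1+4\|f_1\|^2\cos^2\!\alpha+4\langle f_1,f_2\rangle\cos\alpha\big],
\end{aligned} \tag{12}
$$

and $p_{|2,2\rangle}=1-2p_{|4,0\rangle}-2p_{|3,1\rangle}$.

At fixed $g$ we have $\alpha\to0$, and the integrals extend by symmetry to $\mathbb R^4$. Then $p_{|4,0\rangle}=(1+2P)/8$ and $p_{|2,2\rangle}=(3-2P)/4$, where $P$ is the purity of the one-body density matrix of a dimer (compare Ref. [17]). Fast collisions therefore do not restore the linear value $3/8$ for correlated dimers. Tight binding lowers $P$ and favors $|2,2\rangle$, which is the trend seen in Ref. [7].

*Dimer and monomer.* Let $v=k$, and let $e_l$ be the component of the real envelope in which the monomer arrives $l$th. Then

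$$
p_{|3,0\rangle}=\tfrac18\|qe_1+e_2+\bar qe_3\|^2,\qquad p_{|2,1\rangle}=\tfrac12-p_{|3,0\rangle}. \tag{13}
$$

*Fermionization for all $N$.* Let $|g|/k\to\infty$, so that $q\to-1$, and take hard-core ground states [18]. They arise automatically for repulsion. For attraction they are the gas-like states of Ref. [19], which Step 1 shows to be stationary in this limit.

At $q=-1$ the interaction factor in Eq. (5) is $\prod_{i<j}(-\tau_i\sigma_j)$. This is a sign depending on $\tau$ times $\prod_j\sigma_j^{\,j-1}$. Up to a constant, the latter is the sign of the permutation that sorts the atoms into the two clouds. It turns $F$ into the Slater determinant with the lowest $n$ and $m$ levels filled, on which $B^{\otimes N}$ acts level by level. A level filled on both sides only acquires the phase $\det B$. For $n\ge m$ we obtain

$$
p_{|m+l,\,n-l\rangle}=\binom{n-m}{l}R^{\,l}\,T^{\,n-m-l}. \tag{14}
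$$

These are the free-fermion statistics, for both signs of $g$. In particular, equal clouds leave as $|n,n\rangle$ with certainty.

### B. Large atom numbers

We now take $g_0=0$, $v=k$ and two identical condensates with $n=m=N/2$. All components $F_\sigma$ with $\sum_j\sigma_j=0$ are then equal.

We impose this constraint by an integral over an angle $\lambda$ and put $\phi_j=\lambda-\alpha D_j$. The sum over $\sigma_j$ in Eq. (5) gives $-i\sqrt2\cos(\phi_{j-1}/2-\tau_j\pi/4)$. Using the angles $\lambda\pm\Lambda$ in the amplitude and its conjugate, we find the probability of the sequence $\tau$:

$$
p(\tau)=c_N\int_{-\pi}^{\pi}\!\int_{-\pi}^{\pi}\frac{d\lambda\,d\Lambda}{(2\pi)^2}\prod_{j=1}^N\frac{\cos\Lambda+\tau_j\sin\phi_{j-1}}2 , \tag{15}
$$

where $c_N=2^N/\binom N{N/2}\sim\sqrt{\pi N/2}$. For $\alpha=0$ this is the two-angle representation of Laloë and Mullin [3].

Let $z=(n_f-m_f)/N$. The following three laws hold for Eq. (15) as $N\to\infty$.

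**(i) Odd-even contrast.** If $\alpha=aN^{-3/2}$, then

$$
\langle(-1)^{n_f}\rangle\to e^{-a^2/48}I_0(a^2/48), \tag{16}
$$

where $I_0$ is the modified Bessel function.

**(ii) Mean-field scaling.** If $N\alpha\to\kappa$, then $z$ converges in distribution to the law with density

$$
\rho(z)=\frac{|\kappa|}{2\pi}\,\frac{\cos(\kappa z/2)}{\sqrt{\tanh^2(\kappa/2)-\sin^2(\kappa z/2)}},\qquad |z|<\frac2\kappa\arcsin\tanh\frac\kappa2 . \tag{17}
$$

For $\kappa=0$ this is read as the arcsine density $1/(\pi\sqrt{1-z^2})$.

**(iii) Revivals.** Let $\alpha$ be fixed. If $q$ is a root of unity of odd order $d$, then $z$ converges in distribution to the arcsine law on $|z|<1/|K_d|$, where

$$
K_0=0,\qquad K_1=1,\qquad K_{l+1}=K_{l-1}-2\tan(l\alpha/2)\,K_l . \tag{18}
$$

For every other $q$, $z\to0$ in probability.

For example, $|g|=2\sqrt3\,k$ gives $d=3$ and $K_3=-11$. The non-interacting distribution reappears there, compressed by a factor of 11.

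*Derivation of (i).* Since $N$ is even, $(-1)^{n_f}=\prod_j\tau_j$. Insert this sign in Eq. (15) and shift $\lambda$ by $\pi/2$. The factors become $(\cos\phi_{j-1}+\tau_j\cos\Lambda)/2$. Let $Y(\lambda,\Lambda)$ be their product summed over $\tau$. It is unchanged when both angles are shifted by $\pi$, so we restrict to $|\lambda|\le\pi/2$ and double the integral.

At each step the moduli of the two factors sum to $\max(|\cos\phi_{j-1}|,|\cos\Lambda|)\le1$. Also $|\phi_j-\lambda|\le|a|/\sqrt N$. With $w=\sqrt N\lambda$ it follows that

$$
|Y|\le|\cos\Lambda|^N+e^{-(|w|-|a|)_+^2/2}. \tag{19}
$$

For fixed $\lambda\neq0$ and fixed $l$, the sum over the last $l$ steps is $\cos^l\lambda+o(1)$, uniformly in $\Lambda$ and in the earlier steps. Since $l$ is arbitrary, $\sup_\Lambda|Y|\to0$.

The quantity $c_N\int d\Lambda\,\min(|Y|,|\cos\Lambda|^N)$ therefore tends to zero for $\lambda\ne0$. It is at most $2\pi$, so its integral over $\lambda$ also tends to zero. By Eq. (19), the region $|w|>w_0$ then contributes nothing as $N\to\infty$ followed by $w_0\to\infty$.

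For fixed $w$, $\sin\Lambda\ne0$ and large $N$, each factor is $\cos\phi_{j-1}$ times a probability for $\tau_j$ with mean $\cos\Lambda+O(1/N)$. Under these probabilities, $\max_j|D_j-j\cos\Lambda|/N\to0$ by Doob's inequality. Hence

$$
Y\to\exp\Big[-\tfrac12\int_0^1(w-as\cos\Lambda)^2ds\Big].
$$

The measure tends to $(dw/\sqrt{2\pi})(d\Lambda/2\pi)$. The $w$-integral gives $\exp(-a^2\cos^2\!\Lambda/24)$, whose average over $\Lambda$ is Eq. (16). ∎

*Reduction to a random walk.* For (ii) and (iii), consider the walk in which $\tau_j=\pm1$ has probability $(1\pm\sin\phi_{j-1})/2$. Walks in such quasi-periodic environments were studied by Sinai [20]. We call a prescribed step a *defect* if a fair coin is used there instead.

Suppose that for each $\lambda$, each $0<s<1$ and each fixed number of defects,

$$
D_M/N\to z(s,\lambda)\ \text{ in probability},\qquad M=\lfloor sN\rfloor, \tag{20}
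$$

uniformly in the positions of the defects. We claim that under Eq. (15), $z$ then converges in distribution to $z(1,\lambda)$ with $\lambda$ uniform.

To see this, average a bounded continuous function $f(D_M/N)$. Restrict to $|\Lambda|\le\pi/2$ by the symmetry used above, and put $\Lambda=y/\sqrt N$. The last $N-M$ steps sum to $\cos^{N-M}\Lambda$, which is bounded by $e^{-(1-s)y^2/2}$ and converges to it. The first $M$ steps have total absolute weight at most 1, so dominated convergence applies in $(y,\lambda)$. In these steps write

$$
\frac{\cos\Lambda+\tau\sin\phi}2=\frac{1+\tau\sin\phi}2+(\cos\Lambda-1)\cdot\frac12
$$

and expand in the number $l$ of defects. The $l$th term is bounded by $\|f\|_\infty(y^2/2)^l/l!$, and by Eq. (20) it tends to $f(z(s,\lambda))(-sy^2/2)^l/l!$.

The integrand thus tends to $e^{-y^2/2}f(z(s,\lambda))$, with measure $(dy/\sqrt{2\pi})(d\lambda/2\pi)$. Since $|D_N-D_M|\le N-M$, letting $s\to1$ proves the claim.

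It remains to verify Eq. (20). A sum of at most $N$ bounded martingale differences is $o(N)$ in probability, uniformly in its length, and finitely many defects change the conditional means by $O(1)$ in total. In particular,

$$
D_j=\sum_{i<j}\sin\phi_i+o(N). \tag{21}
$$

*Derivation of (ii).* For $\kappa=0$, Eq. (21) gives $z(s,\lambda)=s\sin\lambda$. Otherwise, Eq. (21) and Gronwall's inequality show that $\phi_{\lfloor sN\rfloor}$ converges to the solution of Adler's phase-locking equation [21],

$$
\frac{d\phi}{ds}=-\kappa\sin\phi,\qquad\phi(0)=\lambda , \tag{22}
$$

and that $z(s,\lambda)=(\lambda-\phi(s))/\kappa$.

With $b=\tanh(\kappa/2)$ the solution is $e^{i\phi(1)}=(e^{i\lambda}+b)/(1+be^{i\lambda})$. Thus $\zeta=\kappa z/2$ equals $\arg(1+be^{i\lambda})$, and so $\sin\zeta=b\sin(\lambda-\zeta)$. Each $\zeta$ with $|\zeta|<\arcsin|b|$ has two preimages, at which

$$
\frac{d\lambda}{d\zeta}=1\pm\frac{\cos\zeta}{\sqrt{b^2-\sin^2\zeta}} .
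$$

The fraction exceeds 1, so the two moduli add up to twice the fraction. Dividing by $2\pi$ and changing variables to $z$ gives Eq. (17). ∎

*Derivation of (iii).* Let $\mu_l=M^{-1}\sum_{j<M}e^{il\phi_j}$. Then $\mu_0=1$, $|\mu_l|\le1$, and Eq. (21) reads $D_M/M=\operatorname{Im}\mu_1+o(1)$.

The conditional mean of $e^{il\phi_{j+1}}$ is $e^{il\phi_j}(\cos l\alpha-i\sin\phi_j\sin l\alpha)$. Averaging over $j$ gives, for each fixed $l$ with $q^l\ne1$,

$$
2\sin(l\alpha/2)\,\mu_l=\cos(l\alpha/2)\,(\mu_{l-1}-\mu_{l+1})+o(1). \tag{23}
$$

If $q$ has odd order $d$, then $q^l\ne\pm1$ for $0<l<d$. The imaginary part of Eq. (23) yields $\operatorname{Im}\mu_d=K_d\operatorname{Im}\mu_1+o(1)$. But $\mu_d=e^{id\lambda}$ exactly. This holds for every $\lambda$, so $K_d\neq0$ and

$$
z(s,\lambda)=s\,\frac{\sin d\lambda}{K_d},
$$

which gives the stated arcsine law.

In the remaining cases, note that for $q^l\ne\pm1$, Eq. (23) implies

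$$
\operatorname{Im}(\bar\mu_l\mu_{l+1})=-\operatorname{Im}(\bar\mu_{l-1}\mu_l)+o(1).
$$

Iterating this and using Eq. (23) once more, we obtain

$$
|\operatorname{Im}\mu_1|\le|\mu_l|+o(1)\le|\cot(l\alpha/2)|+o(1).
$$

If $q$ has even order $d$, the bound holds up to $l=d/2$, where the cotangent vanishes. If $q$ is not a root of unity, it holds for all $l\geq1$, and the infimum of $|\cot(l\alpha/2)|$ is zero. In both cases $z(s,\lambda)=0$. ∎

These laws describe, for fast collisions, the transition asked about in Ref. [7]. The odd-even contrast is lost first, while the envelope is still the non-interacting arcsine. The envelope deforms only at interactions larger by a factor of order $\sqrt N$. It keeps its two peaks and narrows to $|z|<\pi/|\kappa|$, so the splitting approaches one half.

In Eq. (22) the symmetric phase $\phi=0$ is stable for repulsion and unstable for attraction. This resembles the phase sensitivity found for colliding solitons [8,22].

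## IV. Conclusion

We have derived the counting statistics of the interacting generalized HOM effect for every atom number in the limit of large displacement. The result, Eqs. (5)–(7), gives explicit formulas for the cases simulated in Ref. [7] and establishes fermionization of gas-like clouds for all $N$ and both signs of the interaction. For condensates it yields the scaling laws (16) and (17), as well as revivals of macroscopic bunching at $g=2k\tan(\pi l/d)$ with $d$ odd.

Three limitations remain. We have not computed finite-$k$ corrections, which must account for the directional effect that Ref. [7] found for $N=3$. Attractive ground states whose size shrinks to zero as $k$ grows do not form a compact set and are not covered. Finally, the large-$N$ laws take $k\to\infty$ first and assume that the interaction is switched on shortly before the collision. Determining how large $k$ must be for a given $N$ is the next step toward an experimental test.
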